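\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand\grad{\operatorname{grad}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\C{\mathbf C}
\newcommand\R{\mathbf R}
\newcommand\co{^{\mathbf C}}
\newcommand\g{\mathfrak g}

\begin{document}

\title[Complexification of Hamiltonian actions]{Complexification of
Hamiltonian Actions on Complete K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact connected Lie group act on a K\"ahler manifold by
holomorphic Hamiltonian transformations. I show that if the metric is
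complete, or if the momentum map is proper, then the manifold is an
orbitally convex open subset of a K\"ahler manifold on which the
complexified group acts. The larger manifold is equivariantly
symplectomorphic to the original one. It follows that the multiplicity
formula of Guillemin, Sternberg and Sjamaar holds for every proper
momentum map, and that the momentum set of a complete K\"ahler
manifold has convex closure. The action itself complexifies unless the
manifold carries a non-constant negative plurisubharmonic function.
\end{abstract}

\maketitle

\section*{Introduction}

Symplectic reduction of a K\"ahler manifold $M$ by a compact group $G$
is understood through the orbits of the complexified group $G\co$.
This is how Guillemin and Sternberg \cite{GS} computed the
multiplicities in the quantization of $M$, and how Kirwan \cite{Ki},
Sjamaar \cite{Sj} and Heinzner and Loose \cite{HL} identified singular
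reduced spaces with complex quotients. If $M$ is not compact, however,
$G\co$ need not act on it. The rotations of the Poincar\'e disc are an
example, although the metric is complete and the momentum map is
proper. For this reason the existence of a $G\co$-action is a standing
hypothesis in \cite{Sj}.

One may try to meet the hypothesis by enlarging $M$. Palais \cite{Pa}
described the natural candidate, the leaf space of a certain
foliation, but in general it is not Hausdorff and $M$ does not inject
into it. Heinzner \cite{He} proved that a good enlargement exists when
$M$ is Stein, and Heinzner and Iannuzzi \cite{HI} did so when $M$ is
holomorphically convex. These are the closest earlier results that I
know of. Both depend on holomorphic functions, and a complete K\"ahler
manifold may have only the constants.

In Section \ref{sec:one} I show that completeness of the metric
suffices, and so does properness of the momentum map $\Phi$. The
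enlargement $M\co$ turns out to be no larger than $M$ as a symplectic
manifold: the map $x\mapsto\exp(i\Phi(x))x$ is a diffeomorphism of $M$
onto $M\co$, and it carries the symplectic form to a K\"ahler form.

Two borrowed ideas enter the proof. The first is that the reduction of
$T^*G\times M$ is $M$ with a new complex structure. When $G\co$ acts,
the resulting family of structures is a familiar geodesic ray of
K\"ahler metrics; see \cite{Ba,LW}. The second is Minty's theorem
\cite{Mi} that $1+tV$ is invertible for a maximal monotone operator
$V$. Along a complex orbit the momentum map is a monotone vector
field, and completeness plays the part of maximality.

Section \ref{sec:two} contains the applications: a short proof of
Heinzner's theorem for manifolds, the multiplicity formula of
\cite{Sj} without its standing hypothesis, and a convexity theorem in
which completeness replaces properness.

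The scope of these results is limited. They extend the range in which
multiplicities can be read off from reduced spaces, but they do not
decide when a multiplicity is non-zero. In particular I have not
settled the saturation conjecture \cite{KM}, recently proved in type
$D$ \cite{OA}, which I regard as the deeper problem.

\section{Complexification}\label{sec:one}

In this section $G$ is a connected Lie group whose Lie algebra $\g$
has an invariant inner product, which I use to identify $\g^*$ with
$\g$. Thus $G=K\times\R^k$ with $K$ compact, and
$G\co=K\co\times\C^k$. Let $(M,\omega,J)$ be a connected K\"ahler
manifold, with Riemannian metric $\omega(\cdot,J\cdot)$, on which $G$
acts by holomorphic isometries. Let $\Phi\colon M\to\g$ be an
equivariant momentum map, so that $d\Phi^\xi=\iota_{\xi_M}\omega$ for
$\Phi^\xi=\langle\Phi,\xi\rangle$. Equivalently,
\begin{equation}\label{eq:grad}
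\grad\Phi^\xi=J\xi_M.
\end{equation}

\begin{definition}
The manifold $M$ is \emph{$\Phi$-complete} if every Cauchy sequence in
$M$ on which $\Phi$ is bounded converges.
\end{definition}

This holds if the metric is complete, and also if $\Phi$ is proper.

Every $a\in G\co$ has a unique polar decomposition
$a=k\exp(i\eta(a))$ with $k\in G$ and $\eta(a)\in\g$. The space
$S=G\backslash G\co$, with its right-invariant metric and distance
$d$, is complete, simply connected and of non-positive curvature. Its
geodesics are the curves $s\mapsto G\exp(is\xi)a$, of speed $|\xi|$.
If $o$ is the coset of the identity, then $|\eta(a)|=d(o,Ga)$.

\begin{theorem}[Complexification Theorem]\label{thm:main}
Assume $M$ is $\Phi$-complete. Then $M$ is a $G$-invariant open subset
of a connected Hausdorff complex manifold $M\co$ with a holomorphic
$G\co$-action, such that the following hold.
\begin{enumerate}
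\item\label{diffeo} For every $t>0$ the map
$\psi_t(x)=\exp(it\Phi(x))x$ is a $G$-equivariant diffeomorphism of
$M$ onto $M\co$, and $\omega_t=(\psi_t^{-1})^*\omega$ is a K\"ahler
form on $M\co$.
\item\label{universal} Every $G$-equivariant holomorphic map from $M$
to a complex $G\co$-manifold extends uniquely to a $G\co$-equivariant
holomorphic map on $M\co$.
\item\label{convex} For every $y\in M\co$ the set
$D_y=\{\,Ga\in S:ay\in M\,\}$ is non-empty, open and geodesically
convex.
\item\label{psh} Put $\delta(y)=d(o,D_y)$. Then $\delta^2$ is a
$G$-invariant plurisubharmonic function on $M\co$.
\end{enumerate}
\end{theorem}

Part (\ref{convex}) implies that $M$ is orbitally convex in the sense
of \cite{He}. Part (\ref{diffeo}) shows that $J$ is the limit as
$t\to0$ of invariant complex structures on $M$, compatible with the
same form $\omega$, for which the action does complexify. I write
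$\Phi_t=\Phi\circ\psi_t^{-1}$; it is a momentum map for $\omega_t$.

\begin{example}
Let $M$ be the Poincar\'e disc with the circle action
$z\mapsto e^{-i\theta}z$, normalized so that
$\Phi=|z|^2/(1-|z|^2)$. Then $M\co=\C$ and $\psi_t(z)=e^{t\Phi(z)}z$.
\end{example}

\begin{example}\label{ex:annulus}
Some hypothesis is needed. Let $G$ be a two-torus and let $A$ be the
universal cover of an annulus in $\g$. Then $M=G\times A$ has an
equivariant local diffeomorphism $p$ to $G\co=G\times\g$, and inherits
a flat K\"ahler metric and a momentum map. If $f$ is an equivariant
holomorphic map from $M$ to a $G\co$-manifold, then $p(x)^{-1}f(x)$
has differential zero. So $f$ factors through $p$ and is not
injective.
\end{example}

I prove (\ref{diffeo}) and (\ref{universal}) in Section
\ref{sub:leaf}, (\ref{convex}) in Section \ref{sub:convex}, and
(\ref{psh}) in Section \ref{sub:psh}.

\subsection{The space of leaves}\label{sub:leaf}

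Put $d^cf=-df\circ J$. If $\omega=dd^c\rho$ with $\rho$ invariant,
then $\xi\mapsto d\rho(J\xi_M)$ is an equivariant momentum map. It is
well known that
$$
\sigma=dd^c\bigl(|\eta|^2/2\bigr)
$$
is a K\"ahler form on $G\co$, invariant under left and right
translation by $G$. It is the adapted K\"ahler structure of $T^*G$;
see \cite{GSt,Ha,LS}.

\begin{lemma}\label{lem:group}
Let $G$ act on $(G\co,\sigma)$ by $k\cdot a=ak^{-1}$. Then $-\eta$ is
the momentum map defined by the potential $|\eta|^2/2$, and the vector
field induced by $\xi\in\g$ has length at least $|\xi|$ everywhere.
The form $\sigma$ restricts to zero on $\exp(i\g)$.
\end{lemma}

\begin{proof}
We have
$|\eta(a\exp(-is\xi))|^2/2=d\bigl(G\exp(is\xi),Ga\bigr)^2/2$.
The first derivative of this function at $s=0$ is
$-\langle\eta(a),\xi\rangle$, which gives the momentum map. By
\eqref{eq:grad} the second derivative is the squared length of the
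vector field. It is at least $|\xi|^2$, because $S$ has non-positive
curvature. Finally, the antiholomorphic involution
$k\exp(i\eta)\mapsto\exp(i\eta)k^{-1}$ preserves the potential, so it
reverses $\sigma$, and it fixes every point of $\exp(i\g)$.
\end{proof}

Let $G$ act on $P=G\co\times M$ by $k\cdot(a,x)=(ak^{-1},kx)$. The
vector fields $\xi_P$ and $J\xi_P$ define an infinitesimal holomorphic
action of $\g\co$, which is free since it is free on the first factor.
They therefore span a holomorphic foliation $\mathcal F$ of $P$. Let
$M\co$ be the set of its leaves and $\pi\colon P\to M\co$ the
projection. This is Palais's construction \cite{Pa}.

Fix $t>0$ and give $P$ the K\"ahler form $\Omega=t^{-1}\sigma+\omega$.
The momentum map is
$$
\Theta(a,x)=\Phi(x)-\eta(a)/t.
$$
Put $Z=\Theta^{-1}(0)$ and $j_t(x)=\bigl(\exp(it\Phi(x)),x\bigr)$. The
map $(k,x)\mapsto k\cdot j_t(x)$ is a diffeomorphism of $G\times M$
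onto $Z$. By \eqref{eq:grad} the normal space of $Z$ consists of the
vectors $J\xi_P$. Hence the tangent spaces of $j_t(M)$ are
complementary to $\mathcal F$.

\begin{proposition}\label{prop:section}
Every leaf of $\mathcal F$ meets $j_t(M)$ in exactly one point. The
resulting map $q\colon P\to M$ is a smooth submersion.
\end{proposition}

\begin{proof}
Let $F_s$ be the flow of $-\frac12\grad|\Theta|^2$. By \eqref{eq:grad}
the value of this vector field at $p$ is $-J\xi_P$ with
$\xi=\Theta(p)$, so it is tangent to $\mathcal F$. Let
$p(s)=(a(s),x(s))$, $0\le s<s_1$, be a maximal trajectory outside $Z$.
We have
$$
\frac{d}{ds}|\Theta|^2=-2|\dot p|^2,\qquad
|\dot p|\ge t^{-1/2}|\Theta|,
$$
the inequality coming from Lemma \ref{lem:group}. It follows that
$-\frac{d}{ds}|\Theta|\ge t^{-1/2}|\dot p|$, and that
\begin{equation}\label{eq:length}
|\Theta(p(s))|\le e^{-s/t}|\Theta(p(0))|,\qquad
\int_0^{s_1}|\dot p|\,ds\le t^{1/2}|\Theta(p(0))|.
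\end{equation}
Since $a^{-1}\dot a=i\Theta$, the curve $a(s)$ has finite length for a
left-invariant metric on $G\co$, and so it converges as $s\to s_1$.
Consequently $\Phi(x(s))=\Theta(p(s))+\eta(a(s))/t$ is bounded. The
curve $x(s)$ has finite length, so it converges too, because $M$ is
$\Phi$-complete. Therefore $s_1=\infty$, and the limit $F_\infty(p)$
exists and lies in $Z$ for every $p\in P$. Define $q$ to be $F_\infty$
followed by the projection $Z\cong G\times M\to M$. It is
$G$-invariant.

Let $z=j_t(x_0)$. In a foliation chart about $z$ we can project along
the plaques onto the transversal $j_t(M)$. This gives a submersion
$q'$ to $M$ whose fibres are the plaques. The $G$-orbits are tangent
to $\mathcal F$, so $q'(k\cdot j_t(x))=x$ for $(k,x)$ near $(1,x_0)$.
In other words, $q'=q$ on $Z\cap U$ for a small neighbourhood $U$ of
$z$. By \eqref{eq:length} a trajectory that starts close enough to $z$
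stays in a compact subset of $U$. It then lies in one plaque, together
with its limit. So $q=q'$ near $z$.

By $G$-invariance, $Z$ has a neighbourhood in which $q$ is a smooth
submersion, $\ker dq=T\mathcal F$, and every $p$ lies on the leaf of
$j_t(q(p))$. Now $q=q\circ F_s$, each $F_s$ is a local diffeomorphism
that maps every leaf into itself, and every trajectory enters that
neighbourhood. So the three statements hold on all of $P$. In
particular $q$ is constant on leaves, and $q\circ j_t$ is the
identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (\ref{diffeo})
and (\ref{universal})]
By the proposition $M\co$ is a Hausdorff manifold, $\pi$ is a
submersion, and $\pi\circ j_t\colon M\to M\co$ is a diffeomorphism.
The smooth structure does not depend on $t$, since there is only one
that makes $\pi$ a submersion. The foliation is holomorphic and the
fibres of $\pi$ are connected, so the complex structure of
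$TP/T\mathcal F$ descends to $M\co$. Local complex transversals serve
as holomorphic charts.

Left translation by $G\co$ preserves $\mathcal F$ and so descends to a
holomorphic action on $M\co$. Put $\iota(x)=\pi(1,x)$. This map is a
local biholomorphism, because $\{1\}\times M$ is a complex
transversal. It is $G$-equivariant, because $(k,x)$ and $(1,kx)$ lie
on the same leaf. We have $\pi(a,x)=a\iota(x)$, so
$$
\psi_t(x):=\pi(j_t(x))=\exp(it\Phi(x))\iota(x).
$$
The right-hand side is smooth in $(t,x)\in\R\times M$. Suppose that
$\iota(x)=\iota(x')=y$ with $x\ne x'$. By the implicit function
theorem, for small $t>0$ the map $\psi_t$ takes the value $y$ both
near $x$ and near $x'$. This contradicts its injectivity. So $\iota$
is an open embedding, and I omit it from now on.

The restriction of $\Omega$ to $Z$ descends to a form $\omega_t$ on
$Z/G=M\co$. At a point of $Z$ the orthogonal complement of
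$T\mathcal F$ is a complex subspace tangent to $Z$, and $d\pi$ maps it
isomorphically and complex-linearly onto the tangent space of $M\co$.
Hence $\omega_t$ is K\"ahler. By the last assertion of Lemma
\ref{lem:group}, $\psi_t^*\omega_t=j_t^*\Omega=\omega$. This proves
(\ref{diffeo}).

If $f$ is a $G$-equivariant holomorphic map from $M$ to a
$G\co$-manifold, then $(a,x)\mapsto af(x)$ is holomorphic and
$G$-invariant on $P$. It is therefore constant on leaves, and it
descends to the required extension. The extension is unique because
$M\co=G\co M$.
\end{proof}

\subsection{Orbital convexity}\label{sub:convex}

The argument in this section follows the pattern of Minty \cite{Mi}
and Rockafellar \cite{Ro}. See \cite{LLM} for monotone vector fields
in non-positive curvature.

Fix $y\in M\co$ and write $D=D_y$. This set is open, and it is
non-empty because $M\co=G\co M$. Define a vector field $V$ on $D$ by
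$$
V(Ga)=\frac{d}{ds}\Big|_{s=0}G\exp\bigl(is\Phi(ay)\bigr)a.
$$
It is well defined since $\Phi$ is equivariant. Along a geodesic
$\gamma(s)=G\exp(is\xi)a$ in $D$ we have, by \eqref{eq:grad},
\begin{equation}\label{eq:monotone}
\langle V,\dot\gamma\rangle=\Phi^\xi\bigl(\exp(is\xi)ay\bigr),\qquad
\langle\nabla_{\dot\gamma}V,\dot\gamma\rangle=|\xi_M|^2\ge0.
\end{equation}
For $t>0$ define $E_t\colon D\to S$ by $E_t(c)=\exp_c(tV(c))$, where
$\exp_c$ is the Riemannian exponential map. For $b\ne c$ let $u(c,b)$
be the unit vector at $c$ that points towards $b$.

\begin{lemma}\label{lem:resolvent}
The map $E_t$ is a diffeomorphism of $D$ onto $S$, and its inverse
$R_t$ does not increase distances in $S$. For distinct $b,c\in D$,
\begin{equation}\label{eq:bound}
\langle V(c),u(c,b)\rangle\le|V(b)|.
\end{equation}
\end{lemma}

\begin{proof}
We have $E_t(Ga)=Ga'$ with $a'=\exp(it\Phi(ay))a$, and
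$a'y=\psi_t(ay)$. So part (\ref{diffeo}) of the theorem shows that
\begin{equation}\label{eq:inverse}
R_t(Ga')=G\exp\bigl(-it\Phi_t(a'y)\bigr)a'
\end{equation}
is a smooth two-sided inverse of $E_t$.

Let $v$ be a tangent vector to $D$. Then $Y(t)=dE_t(v)$ is a Jacobi
field with $Y(0)=v$ and $Y'(0)=\nabla_vV$. The function $|Y|^2$ is
convex because the curvature is non-positive, and its derivative at
$0$ is non-negative by \eqref{eq:monotone}. Hence $|dE_t(v)|\ge|v|$.
The map $R_t$ is defined on all of $S$ and its differential has norm
at most one, so it does not increase distances.

It follows that $d(E_tb,E_tc)\ge d(b,c)$ for all $t>0$.
Differentiating at $t=0$ gives
$\langle V(c),u(c,b)\rangle+\langle V(b),u(b,c)\rangle\le0$, which
implies \eqref{eq:bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (\ref{convex})]
For $b\in D$ we have
$$
d(R_tb,b)=d(R_tb,R_tE_tb)\le t|V(b)|.
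$$
Let $c$ lie on the geodesic segment between two points $b,b'$ of $D$.
Then $\limsup_{t\to0}d(R_tc,b)\le d(c,b)$, and likewise for $b'$.
Since geodesics in $S$ are unique, $R_tc\to c$. So $c$ lies in the
closure $\bar D$, and $\bar D$ is convex.

The interior of a convex set is convex, so it remains to show that
every interior point $c$ of $\bar D$ belongs to $D$. As $D$ is dense
near $c$, we can choose $b_1,\dots,b_m\in D-\{c\}$ such that $0$ is in
the interior of the convex hull of the vectors $u(c,b_j)$. Then there
are a ball $B$ about $c$ and an $\varepsilon>0$ such that
$\max_j\langle v,u(c',b_j)\rangle\ge\varepsilon|v|$ for all $c'\in B$
and all $v\in T_{c'}S$. By \eqref{eq:bound}, $V$ is bounded on
$D\cap B$.

Let $\gamma(s)=G\exp(is\xi)a$ be the geodesic from a point of
$D\cap B$ to $c$. Suppose it first leaves $D$ at time $s_1$. Then
$x(s)=\exp(is\xi)ay$ lies in $M$ for $0\le s<s_1$, and $\Phi$ is
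bounded along this curve. By \eqref{eq:grad},
$$
\int_0^s|\dot x|^2=\Phi^\xi(x(s))-\Phi^\xi(x(0)),
$$
so the curve has finite length. By $\Phi$-completeness it converges in
$M$. As $M\co$ is Hausdorff, the limit is $\exp(is_1\xi)ay$. This
means $\gamma(s_1)\in D$, a contradiction. Hence $c\in D$.
\end{proof}

\subsection{Plurisubharmonic functions}\label{sub:psh}

Put $h_t=|\Phi_t|^2/2$.

\begin{lemma}\label{lem:ray}
On $M\co$ we have $\partial\omega_t/\partial t=-dd^ch_t$.
\end{lemma}

\begin{proof}
The velocity of $t\mapsto\psi_t(x)$ at $y=\psi_t(x)$ is $J\xi_{M\co}$
with $\xi=\Phi_t(y)$. By \eqref{eq:grad} this is the gradient $W$ of
$h_t$ with respect to $\omega_t$. Differentiating
$\psi_t^*\omega_t=\omega$ gives
$\partial\omega_t/\partial t=-d\iota_W\omega_t=-dd^ch_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (\ref{psh})]
Since $D_{ay}=D_ya^{-1}$, we have
\begin{equation}\label{eq:translate}
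\delta(ay)=d(Ga,D_y).
\end{equation}
So $\delta$ is $G$-invariant. It is upper semicontinuous because $M$
is open.

Put $c_t=R_t(o)\in D_y$. By \eqref{eq:inverse},
$d(o,c_t)^2=2t^2h_t(y)$. Let $b\in D_y$ and $r=d(c_t,b)$. The geodesic
from $c_t$ to $o$ has initial vector $tV(c_t)$. The law of cosines in
non-positive curvature and \eqref{eq:bound} give
$$
d(o,b)^2\ge d(o,c_t)^2+r^2-2rt|V(b)|\ge d(o,c_t)^2-t^2|V(b)|^2.
$$
Hence, whenever $ay\in M$,
$$
\delta(y)^2\le2t^2h_t(y)\le|\eta(a)|^2+t^2|\Phi(ay)|^2.
$$
So the functions $2t^2h_t$ with $0<t\le1$ are locally uniformly
bounded, and they tend pointwise to $\delta^2$ as $t\to0$. The same is
then true of $v_t=2t\int_t^1h_s\,ds$. By Lemma \ref{lem:ray},
$$
dd^cv_t=2t(\omega_t-\omega_1)\ge-2t\omega_1.
$$
Thus $v_t+2t\rho_1$ is plurisubharmonic for any local potential
$\rho_1$ of $\omega_1$. By dominated convergence $\delta^2$ satisfies
the sub-mean value inequality on every small analytic disc.
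\end{proof}

This gives a criterion for the original action to complexify. For
$\xi\in\g$ and $x\in M$ let $T_\xi(x)\in(0,\infty]$ be the forward
lifetime of the trajectory of $J\xi_M$ through $x$ in $M$.

\begin{theorem}\label{thm:liouville}
Assume $M$ is $\Phi$-complete. Then each $-T_\xi$ is plurisubharmonic
or identically $-\infty$. If every negative plurisubharmonic function
on $M$ is constant, the action of $G$ extends to a holomorphic action
of $G\co$ on $M$.
\end{theorem}

\begin{proof}
For $A>0$ the function
$A\delta^2(\exp(w\xi)x)-\operatorname{Im}w$ is plurisubharmonic on
$M\times\C$ and independent of $\operatorname{Re}w$. By Kiselman's
minimum principle \cite{Kis}, its infimum over $w$,
$$
u_A(x)=\inf_{s\in\R}\bigl(A\delta^2(\exp(is\xi)x)-s\bigr),
$$
is plurisubharmonic or identically $-\infty$. Write $T=T_\xi(x)$.
Clearly $u_A(x)\le-T$.

Suppose $T<\infty$. By \eqref{eq:translate}, $\delta(\exp(is\xi)x)$ is
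the distance from the convex open set $D_x$ to a point moving along a
geodesic that starts in $D_x$. So it is a convex function of $s$,
which is zero on $[0,T]$ and positive for $s>T$. Given
$\varepsilon>0$, there is therefore a $\kappa>0$ such that it is at
least $\kappa(s-T)$ for $s\ge T+\varepsilon$. This yields
$$
u_A(x)\ge-T-\max\bigl(\varepsilon,1/(4A\kappa^2)\bigr).
$$
Hence $u_A$ increases to $-T_\xi$ as $A\to\infty$, and $-T_\xi$
inherits the sub-mean value inequality. It is upper semicontinuous
because the domain of a flow is open.

Where $T_\xi$ is finite it decreases at unit rate along the flow, so
it is not constant. Under the hypothesis of the second assertion we
conclude that $T_\xi\equiv\infty$ for all $\xi$. Then $M=G\co M=M\co$.
\end{proof}

Plurisubharmonic functions on a K\"ahler manifold are subharmonic. So
the hypothesis holds if $M$ is parabolic, for instance if it is
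complete and of finite volume.

\section{Quotients and Quantization}\label{sec:two}

From now on $G$ is compact and connected. Section \ref{sub:stein}
transfers K\"ahler potentials from $M$ to $M\co$. Section
\ref{sub:mult} does the same for prequantum line bundles and deduces
the multiplicity formula. Section \ref{sub:image} concerns the image
of the momentum map.

\subsection{Potentials}\label{sub:stein}

I keep the notation of Section \ref{sub:leaf}.

\begin{lemma}\label{lem:potential}
Let $U\subset M\co$ be open, and let $\tilde\rho$ be a $G$-invariant
smooth function on $\pi^{-1}(U)$ such that $dd^c\tilde\rho=\Omega$ and
$d\tilde\rho(J\xi_P)=\Theta^\xi$. Define $\rho_t$ on $U$ by requiring
that $\rho_t\circ\pi=\tilde\rho$ on $Z$. Then $dd^c\rho_t=\omega_t$.
\end{lemma}

\begin{proof}
At a point of $Z$ the covectors $d\tilde\rho$ and $\pi^*d\rho_t$ agree
on $TZ$, and both vanish on the normal vectors $J\xi_P$. So they are
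equal. As $\pi$ is holomorphic, $d^c\tilde\rho=\pi^*d^c\rho_t$ at all
points of $Z$. Now restrict to $Z$ and apply $d$.
\end{proof}

\begin{corollary}
Let $M$ be a connected Hamiltonian K\"ahler $G$-manifold that has a
smooth plurisubharmonic exhaustion function. Then $M$ is an orbitally
convex open subset of a K\"ahler $G\co$-manifold $M\co$ with the
universal property of Theorem \ref{thm:main}. If $M$ is Stein, so is
$M\co$.
\end{corollary}

The last sentence is Heinzner's theorem \cite{He} in the smooth case.

\begin{proof}
By averaging we may take the exhaustion $\phi$ to be invariant and
non-negative. Put $\rho=e^\phi$. Then
$dd^c\rho\ge d\phi\wedge d^c\phi$, so $\phi$ has bounded gradient for
the K\"ahler form $\omega+dd^c\rho$. This form is therefore complete.
It has a momentum map, so Theorem \ref{thm:main} applies.

If $M$ is Stein, choose $\phi$ strictly plurisubharmonic, and use
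instead the complete form $dd^c\rho$ with
$\Phi^\xi=d\rho(J\xi_M)$. The leaf space $M\co$ does not depend on
this choice. Apply the lemma to $\tilde\rho=\rho+|\eta|^2/2t$. It
shows that the function
$$
\rho_t=\bigl(\rho+t|\Phi|^2/2\bigr)\circ\psi_t^{-1}
$$
is strictly plurisubharmonic on $M\co$. It is an exhaustion because
$\psi_t$ is a diffeomorphism. By Grauert's solution of the Levi
problem, $M\co$ is Stein.
\end{proof}

\subsection{Multiplicities}\label{sub:mult}

Let $M$ be $\Phi$-complete. I write $\Gamma$ for holomorphic sections.

\begin{proposition}\label{prop:bundle}
Every holomorphic $G$-vector bundle $E$ on $M$ extends to a
holomorphic $G\co$-vector bundle $E\co$ on $M\co$. For every
finite-dimensional $G$-module $W$, restriction gives an isomorphism
$$
\Hom_G\bigl(W,\Gamma(M\co,E\co)\bigr)\cong
\Hom_G\bigl(W,\Gamma(M,E)\bigr).
$$
\end{proposition}

\begin{proof}
The infinitesimal action of $\g\co$ on the bundle $G\co\times E$ over
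$P$ is a flat holomorphic connection along $\mathcal F$. The leaf
$\pi^{-1}(y)$ consists of the points $(a,a^{-1}y)$ with
$a^{-1}y\in M$. It is a principal $G$-bundle over $D_y$, and $D_y$ is
contractible by Theorem \ref{thm:main}. So every loop in the leaf is
homotopic to a loop in a $G$-orbit. Such a loop has trivial holonomy,
because the group $G$ acts on $E$.

Let $E\co_y$ be the space of parallel sections over the leaf. Local
holomorphic sections of $\pi$ make these spaces into a holomorphic
vector bundle $E\co$, with $\pi^*E\co=G\co\times E$. Left translation
gives it a $G\co$-action, and its restriction to $M$ is $E$.

Let $s$ be an invariant holomorphic section of $E\otimes W^*$. Letting
$a\in G\co$ act on the factor $W^*$, we obtain a section
$(a,x)\mapsto a\,s(x)$ over $P$. It is holomorphic and invariant under
the $G$-action on $G\co\times E$, hence parallel along the leaves. So
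it descends to an invariant section of $E\co\otimes W^*$ that extends
$s$. Restriction is injective because $M\co$ is connected.
\end{proof}

Now let $L$ be a \emph{prequantum bundle} for $(M,\omega,\Phi)$. By
this I mean a holomorphic Hermitian $G$-line bundle with invariant
metric, such that the function $N(l)=-(4\pi)^{-1}\log|l|^2$ satisfies
\begin{equation}\label{eq:prequantum}
dd^c(N\circ s)=\omega,\qquad dN(J\xi_L)=\Phi^\xi
\end{equation}
for all non-vanishing local holomorphic sections $s$ and all
$\xi\in\g$. These are the normalizations of \cite{GS,Sj}.

\begin{lemma}\label{lem:prequantum}
For every $t>0$ the bundle $L\co$ has a Hermitian metric that makes it
a prequantum bundle for $(M\co,\omega_t,\Phi_t)$.
\end{lemma}

\begin{proof}
Give $\pi^*L\co=G\co\times L$ the metric that corresponds to
$\tilde N=N+|\eta|^2/2t$. By Lemma \ref{lem:group} this is a
prequantum bundle for $(P,\Omega,\Theta)$. The restriction of the
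metric to $Z$ descends to an invariant metric on $L\co$, with
associated function $N_t$. If $s$ is a non-vanishing local holomorphic
section of $L\co$, then Lemma \ref{lem:potential} applies to
$\tilde\rho=\tilde N\circ\pi^*s$. This gives the first equation of
\eqref{eq:prequantum}.

As in the proof of that lemma, $d\tilde N$ equals the pullback of
$dN_t$ at all points over $Z$. Left translation by $\exp(is\xi)$
changes $\tilde N$ only through the term $|\eta|^2/2t$. At the point
$j_t(x)$ the derivative of this term is
$\langle\eta,\xi\rangle/t=\Phi^\xi(x)=\Phi_t^\xi(\psi_t(x))$. This
gives the second equation.
\end{proof}

I shall use the following result of Sjamaar \cite[\S2]{Sj}. Let $X$ be
a connected K\"ahler manifold with a holomorphic $G\co$-action and a
prequantum bundle $L$ whose momentum map is proper. Let $X^{\rm ss}$
be the set of points whose orbit closure meets the zero level. Then
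the reduced space $X_0$ is homeomorphic to the analytic quotient
$X^{\rm ss}/\!/G\co$, which is a projective variety. The invariant
sections of $L$ define a coherent sheaf $L_0$ on it, and
$\Gamma(X,L)^G\cong\Gamma(X_0,L_0)$.

Assume that $\Phi$ is proper. Then so is $\Phi_t$, and Sjamaar's
theorem applies to $X=M\co$. The map $\psi_t$ is the identity on
$\Phi^{-1}(0)$, so $\Phi_t^{-1}(0)=\Phi^{-1}(0)$. Therefore $X_0$ is
the reduced space $M_0=\Phi^{-1}(0)/G$ of $M$ itself. It acquires a
projective structure and a sheaf $L_0$, neither of which depends on
$t$.

For a dominant weight $\lambda$ let $W_\lambda$ be the irreducible
module of highest weight $\lambda$. Let $O_\lambda^-$ be the coadjoint
orbit through $\lambda$ with the opposite K\"ahler structure. By the
Borel--Weil theorem the sections of its prequantum bundle form the
module $W_\lambda^*$. The product $M\times O_\lambda^-$ has a proper
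momentum map, and its reduced space at zero is
$M_\lambda=\Phi^{-1}(G\lambda)/G$. Call the corresponding sheaf
$L_\lambda$.

\begin{theorem}\label{thm:mult}
Let $M$ be a connected K\"ahler $G$-manifold with a prequantum bundle
$L$ whose momentum map is proper. Then for every dominant weight
$\lambda$ the space $M_\lambda$ is empty or a projective variety, and
$$
\Hom_G\bigl(W_\lambda,\Gamma(M,L)\bigr)\cong
\Gamma(M_\lambda,L_\lambda).
$$
In particular every multiplicity is finite, and it is zero if
$\lambda\notin\Phi(M)$.
\end{theorem}

\begin{proof}
The left-hand side is the space of invariant sections of the
prequantum bundle on $M\times O_\lambda^-$. So we may assume
$\lambda=0$. Proposition \ref{prop:bundle} gives
$\Gamma(M,L)^G\cong\Gamma(M\co,L\co)^G$. By Lemma \ref{lem:prequantum}
and Sjamaar's theorem, this is $\Gamma(M_0,L_0)$.
\end{proof}

\subsection{The image of the momentum map}\label{sub:image}

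Let $H$ be a maximal torus of $G$ and let $C$ be a closed Weyl chamber
in its Lie algebra. Kirwan \cite{Ki2} proved that
$\Delta=\Phi(M)\cap C$ is convex if $M$ is compact. Example
\ref{ex:annulus} shows that this fails for general K\"ahler manifolds.
The use of K\"ahler potentials in such questions, in the presence of a
$G\co$-action, is due to Heinzner and Huckleberry \cite{HH}.

\begin{theorem}\label{thm:image}
If $M$ is $\Phi$-complete, in particular if the metric is complete,
then the closure of $\Delta$ is convex.
\end{theorem}

The vector field $V$ on $D_y$ is a gradient. Indeed, its dual one-form
pulls back to the form on $G\co$ whose value on the right-invariant
vector field $\xi'+i\xi$ is $\Phi^\xi(ay)$. On a pair $i\xi_1$,
$i\xi_2$ the differential of this form vanishes, because
$d\Phi^{\xi_1}(J\xi_{2,M})$ is symmetric in $\xi_1,\xi_2$ and
$[i\xi_1,i\xi_2]\in\g$. Since $D_y$ is convex, $V=\grad f_y$ for a
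function $f_y$, unique up to a constant. This is the function of Kempf
and Ness \cite{KN}. It is convex by \eqref{eq:monotone}.

\begin{lemma}\label{lem:below}
If $0\in\Phi(M)$, then $f_y$ is bounded below for almost all $y$. If
$f_y$ is bounded below for some $y$, then $0$ lies in the closure of
$\Phi(M)$.
\end{lemma}

\begin{proof}
Because $E_t(c_t)=o$, the point $c_t=R_t(o)$ is a critical point of
the convex function $f_y+d(o,\cdot)^2/2t$ on $D_y$. So the minimum of
this function is
$$
e_t=f_y(c_t)+d(o,c_t)^2/2t.
$$
We have $de_t/dt=-d(o,c_t)^2/2t^2=-h_t(y)$, and $e_t\to\inf f_y$ as
$t\to\infty$. Hence $f_y$ is bounded below if and only if
$$
r(y)=-\int_1^\infty h_t(y)\,dt
$$
is finite. In that case $|\Phi_t(y)|$ takes arbitrarily small values.
Since $\Phi_t$ has the same image as $\Phi$, this proves the second
assertion.

By Lemma \ref{lem:ray}, $r$ is a decreasing limit of smooth functions
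$r_T$ with $\omega_1+dd^cr_T=\omega_T>0$. After adding a local
potential of $\omega_1$ it is therefore plurisubharmonic or
identically $-\infty$. It vanishes on $\Phi^{-1}(0)$. If this set is
non-empty, $r$ is finite almost everywhere on the connected manifold
$M\co$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:image}]
Give $F=G/H$ the invariant complex structure for which the maps
$p_\lambda\colon F\to O_\lambda^-$, $kH\mapsto\Ad_k\lambda$, are
holomorphic for all $\lambda\in C$. The manifold $M\times O_\lambda^-$
has momentum map $(x,\nu)\mapsto\Phi(x)-\nu$, and it satisfies the
hypothesis of Theorem \ref{thm:main}. The change of variables
$(a,x,\nu)\mapsto(a,x,a\nu)$ shows that its leaf space is
$M\co\times O_\lambda^-$.

Fix $(x,z)\in M\times F$. The point $(x,p_\lambda(z))$ has domain
$D_x$, whatever $\lambda$ is. Its vector field at $Ga$ is given by
$\Phi(ax)-p_\lambda(az)$, which is an affine function of $\lambda$. So
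its Kempf--Ness function $f^\lambda$, normalized to vanish at $o$, is
affine in $\lambda$.

Let $\lambda_0,\lambda_1\in\Delta$. By Lemma \ref{lem:below} we can
choose $(x,z)$ so that both $f^{\lambda_0}$ and $f^{\lambda_1}$ are
bounded below. Then $f^\lambda$ is bounded below for every $\lambda$
on the segment between them. By the lemma again, $\Phi(M)$ comes
arbitrarily close to the orbit of $\lambda$. The map that sends a
vector to its conjugate in $C$ is continuous, so
$\lambda\in\bar\Delta$.
\end{proof}

I end with three questions that I could not answer. (i) Does a
Hausdorff complexification exist for a compact group of holomorphic
isometries of a complete K\"ahler manifold when there is no momentum
map? For semisimple groups a momentum map always exists, so the first
open case is the circle. (ii) Is $M\co=M$ whenever the metric is
complete and has non-negative Ricci curvature? By Theorem
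\ref{thm:liouville} this would follow from a Liouville theorem for
plurisubharmonic functions. (iii) Does Theorem \ref{thm:main} hold for
singular K\"ahler spaces?

\begin{thebibliography}{99}

\bibitem{Ba} T. Baier, J. Hilgert, O. Kaya, J. M. Mour\~ao and
J. P. Nunes, \emph{Quantization in fibering polarizations, Mabuchi
rays and geometric Peter--Weyl theorem}, preprint, 2023.

\bibitem{GSt} V. Guillemin and M. Stenzel, \emph{Grauert tubes and the
homogeneous Monge--Amp\`ere equation}, J. Differential Geom.
\textbf{34} (1991), 561--570.

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Geometric
quantization and multiplicities of group representations}, Invent.
Math. \textbf{67} (1982), 515--538.

\bibitem{Ha} B. C. Hall, \emph{Phase space bounds for quantum
mechanics on a compact Lie group}, Comm. Math. Phys. \textbf{184}
(1997), 233--250.

\bibitem{He} P. Heinzner, \emph{Geometric invariant theory on Stein
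spaces}, Math. Ann. \textbf{289} (1991), 631--662.

\bibitem{HH} P. Heinzner and A. Huckleberry, \emph{K\"ahlerian
potentials and convexity properties of the moment map}, Invent. Math.
\textbf{126} (1996), 65--84.

\bibitem{HI} P. Heinzner and A. Iannuzzi, \emph{Integration of local
actions on holomorphic fiber spaces}, Nagoya Math. J. \textbf{146}
(1997), 31--53.

\bibitem{HL} P. Heinzner and F. Loose, \emph{Reduction of complex
Hamiltonian $G$-spaces}, Geom. Funct. Anal. \textbf{4} (1994),
288--297.

\bibitem{KM} M. Kapovich and J. J. Millson, \emph{Structure of the
tensor product semigroup}, Asian J. Math. \textbf{10} (2006),
493--539.

\bibitem{KN} G. Kempf and L. Ness, \emph{The length of vectors in
representation spaces}, Lecture Notes in Math., vol. 732, Springer,
1979, pp. 233--243.

\bibitem{Ki} F. C. Kirwan, \emph{Cohomology of quotients in symplectic
and algebraic geometry}, Princeton Univ. Press, 1984.

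\bibitem{Ki2} F. C. Kirwan, \emph{Convexity properties of the moment
mapping, III}, Invent. Math. \textbf{77} (1984), 547--552.

\bibitem{Kis} C. O. Kiselman, \emph{The partial Legendre
transformation for plurisubharmonic functions}, Invent. Math.
\textbf{49} (1978), 137--148.

\bibitem{LS} L. Lempert and R. Sz\H{o}ke, \emph{Global solutions of
the homogeneous complex Monge--Amp\`ere equation and complex
structures on the tangent bundle of Riemannian manifolds}, Math. Ann.
\textbf{290} (1991), 689--712.

\bibitem{LW} N. C. Leung and D. Wang, \emph{Geodesic rays in space of
K\"ahler metrics with $T$-symmetry}, preprint, 2022.

\bibitem{LLM} C. Li, G. L\'opez and V. Mart\'{\i}n-M\'arquez,
\emph{Monotone vector fields and the proximal point algorithm on
Hadamard manifolds}, J. London Math. Soc. \textbf{79} (2009),
663--683.

\bibitem{Mi} G. J. Minty, \emph{Monotone (nonlinear) operators in
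Hilbert space}, Duke Math. J. \textbf{29} (1962), 341--346.

\bibitem{OA} OpenAI, \emph{Tensor saturation for even spin groups},
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Pa} R. S. Palais, \emph{A global formulation of the Lie
theory of transformation groups}, Mem. Amer. Math. Soc. \textbf{22}
(1957).

\bibitem{Ro} R. T. Rockafellar, \emph{Local boundedness of nonlinear,
monotone operators}, Michigan Math. J. \textbf{16} (1969), 397--407.

\bibitem{Sj} R. Sjamaar, \emph{Holomorphic slices, symplectic
reduction and multiplicities of representations}, Ann. of Math.
\textbf{141} (1995), 87--129.

\end{thebibliography}

\end{document}
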